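\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\sB}{\mathcal B}
\newcommand{\sV}{\mathcal V}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\length}{length}

\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{An elementary approach to del Pezzo surfaces with irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Maddock's theorem that there are regular del Pezzo
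surfaces of degrees one and two with $h^1(X,\OO_X)=1$. The inequality between
degree and irregularity that accompanies this theorem is false as originally
stated. We prove a corrected inequality, which is the original one whenever $X$
is geometrically reduced.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Surfaces over imperfect fields}
The generic fibre of a fibration with smooth total space is regular. In
characteristic $p>0$ it may nevertheless become non-normal, or non-reduced, over
the algebraic closure of its ground field. For the del Pezzo fibrations of the
minimal model program, this leaves room for the group $H^1(X,\OO_X)$ of the
generic fibre to be nonzero.

\begin{definition}
A \emph{del Pezzo surface} is an integral projective Gorenstein surface $X$ over
the field $k=H^0(X,\OO_X)$ such that $\omega_X^{-1}$ is ample. Its \emph{degree}
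is $d=K_X^2$ and its \emph{irregularity} is $q=h^1(X,\OO_X)$.
\end{definition}

If $X$ is normal, then $k$ is algebraically closed in $k(X)$, so $X_{\bar k}$ is
irreducible. We write
\[
\mu:=\length\bigl(k(X)\otimes_k\bar k\bigr)
\]
for the multiplicity of $X_{\bar k}$ at its generic point. Thus $X$ is
geometrically integral if $\mu=1$, and geometrically non-reduced otherwise.

\subsection{Results}
The main theorem of Maddock \cite{Mad} has two parts. The first is statement (1)
below. The second asserts that every normal, local complete intersection del
Pezzo surface with $q>0$ satisfies
\begin{equation}\label{original}
q\ \geq\ \frac{d(p^2-1)}{6}.
\end{equation}
\emph{This second assertion is false in that generality, so we cannot prove it
as stated.} Tanaka \cite[\S2.2]{Tan} has pointed out that
\cite[Lemma 1.1.3]{Mad}, on which it rests, is incorrect, and examples in
\cite{Tan} violate \eqref{original}. We prove the first part in full. For the
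second, we supply a correction term and determine the characteristics in which
one is needed.

\begin{maintheorem}\leavevmode
\begin{enumerate}
\item Let $\F$ be any field of characteristic $2$. For $d=1,2$ there is a regular
del Pezzo surface $X_d$ of degree $d$ and irregularity $1$. The surface $X_1$ has
ground field $\F(\alpha_0,\alpha_1,\alpha_2)$ and is geometrically integral. The
surface $X_2$ has ground field
$\F(\alpha_i\alpha_j:0\leq i,j\leq3)\subset\F(\alpha_0,\dots,\alpha_3)$ and is
geometrically non-reduced.
\item Let $X$ be a normal del Pezzo surface with $q>0$ in characteristic $p>0$.
Then $p\leq3$ and
\begin{equation}\label{corrected}
q\ \geq\ \frac{d(p^2-1)}{6}-(\mu-1).
\end{equation}
In particular, \eqref{original} holds if $X$ is geometrically reduced, and it
holds vacuously if $p\geq5$.
\item There are regular del Pezzo surfaces with $(p,d,q)=(2,4,1)$ and $(3,9,4)$.
Both violate \eqref{original}, and the second gives equality in
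\eqref{corrected}.
\end{enumerate}
\end{maintheorem}

Like Maddock, we obtain $X_1$ as the quotient of a quadric $f\colon Z\to X_1$ by
the derivation $D=\sum x_i^2\partial_{x_i}$. Our analysis of it rests on two
identities in characteristic $2$:
\begin{equation}\label{identities}
D\Bigl(\frac1{x_i}\Bigr)=1,\qquad
D\Bigl(\frac{x_j(x_i+x_j)}{x_i}\Bigr)=0.
\end{equation}
The second shows that $\OO_Z(1)$ descends to a line bundle $H$. The first shows
that $f_*\OO_Z$ is an extension of $H$ by the structure sheaf. Regularity, the
canonical class, the degree and the irregularity are all read off from this
extension.

\subsection{Prior work}
Schr\"oer \cite{Sch} found normal del Pezzo surfaces with $q>0$, and Maddock
\cite{Mad} found the first regular ones. The quadric and the derivation used here
for $X_1$ are Maddock's. So are the length count in \S\ref{reducedness} and, up
to a small change, the derivation for $X_2$. He extends Ekedahl's theorem on
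quotients by foliations \cite{Eke87} to regular varieties by spreading out,
recognizes the quotient map as an $\alpha_{\mathcal L}$-torsor, and then applies
the theory of such torsors and Grothendieck--Riemann--Roch.

Two recent papers are closer to our treatment. Waldron and Witaszek
\cite[\S4]{WW} use the first identity in \eqref{identities}, and the resulting
extension, to compute the irregularity of a Fano fourfold. They rely on
Ekedahl's theorem for flatness, for the canonical class and for the invertibility
of $H$. Tanaka \cite{Tan} constructs unbounded families of regular del Pezzo
surfaces from graded derivations with $D^p=0$ that act nontrivially on the
constants. He obtains regularity by flat descent, after identifying the quotient
map as an $\alpha_{\mathcal L}$-torsor. The surfaces in (3) are small examples of
his kind, and we claim no priority for them.

What we gain from the second identity in \eqref{identities} is that flatness and
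the invertibility of $H$ can be seen directly. The canonical class then comes
from taking a determinant. No theorem about foliations or torsors is needed.

The proof of (2) follows Maddock's strategy of computing the Euler characteristic
of Ekedahl's inseparable cover \cite{Eke88}. We write the cover down by hand,
never use its dualizing sheaf, and drop the complete intersection hypothesis. The
faulty lemma is replaced by an estimate involving $\mu$. The restriction
$p\leq3$ is known from work of Patakfalvi and Waldron \cite{PW}; see
\cite[Proposition 3.6]{BM} for a proof by bend and break. Here it comes out of
the same count as \eqref{corrected}. Finer restrictions on $(d,q)$ are known, by
deeper methods, when $X$ is regular \cite{Tan} or a geometrically integral local
complete intersection \cite[Theorem 1.1]{BM}. None of the results in this
subsection is used in our proofs.

\subsection{Outline}
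Part (2) is proved in \S\ref{bounds}. In \S\ref{quotients} we compute the
invariants of the quotient of a quadric or a plane by a suitable derivation. In
\S\ref{examples} we write down the derivations that prove (1) and (3).

\bigskip
\begin{center}{\sc Notation and standard facts}\end{center}
\medskip

Fields have characteristic $p>0$. Dimensions, Euler characteristics and
intersection numbers are taken over $k=H^0(X,\OO_X)$. Besides Serre duality and
Serre vanishing, we use the following.
\begin{itemize}
\item[(F1)] For a line bundle $L$ on a projective scheme of dimension two,
$\chi(L^n)$ is a polynomial in $n$ of degree at most two. Its coefficient of
$n^2$ is half the self-intersection number of $L$. That number is an integer, is
positive if $L$ is ample, is additive over components counted with multiplicity,
and is multiplied by the degree under pullback by a finite surjection of integral
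surfaces \cite{Kle}.
\item[(F2)] If $A\to B$ is a flat local homomorphism of Noetherian local rings
and $B$ is regular, then $A$ is regular \cite[Theorem 23.7]{Mat}.
\item[(F3)] For a finite surjection $f\colon Z\to X$ of projective varieties,
$f_*\omega_Z\cong\mathcal Hom(f_*\OO_Z,\omega_X)$
\cite[Exercises III.6.10 and III.7.2]{Har}. The dualizing sheaf is unchanged when
the ground field is replaced by a subfield of finite index.
\end{itemize}

\section{Bounds on the irregularity}\label{bounds}

In this section we prove part (2) of the Main Theorem. A nonzero cohomology class
yields a sheaf of rings of rank $p$, and we compare its Euler characteristic with
its field of global sections.

\subsection{Euler characteristics}

\begin{lemma}\label{RR}
Let $X$ be a normal del Pezzo surface. Then $\mu\leq d$, the group
$H^2(X,\omega_X^{-n})$ vanishes for $n\geq0$, and
\[
\chi(\omega_X^{-n})=1-q+\frac{n(n+1)}2\,d\qquad\text{for all }n\in\mathbb Z.
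\]
\end{lemma}

\begin{proof}
By (F1), $d$ is $\mu$ times the self-intersection number of an ample line bundle
on $(X_{\bar k})_{\mathrm{red}}$, so $\mu\leq d$. For $n\geq0$ the group
$H^2(X,\omega_X^{-n})$ is dual to $H^0(X,\omega_X^{n+1})=0$. Hence
$\chi(\omega_X)=\chi(\OO_X)=1-q$. The two sides of the formula are therefore
quadratic polynomials with the same leading coefficient and the same values at
$n=0$ and $n=-1$.
\end{proof}

Summing the formula gives, for $m\geq1$,
\begin{equation}\label{sum}
\sum_{r=0}^{p-1}\chi(\omega_X^{-mr})=p\,(1-q+c_md),\qquad
c_m:=\frac1p\sum_{r=0}^{p-1}\frac{mr(mr+1)}2 .
\end{equation}
Note that $c_m\geq c_1=(p^2-1)/6$.

\subsection{The corrected inequality}
Suppose that $q>0$. The group $H^1(X,\omega_X^m)$ is dual to
$H^1(X,\omega_X^{1-m})$, so it is nonzero for $m=1$ and zero for $m\gg0$.

\begin{theorem}\label{two-sided}
Let $X$ be a normal del Pezzo surface with $q>0$, and let $m\geq1$ be the largest
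integer with $H^1(X,\omega_X^m)\neq0$. Then
\[
c_md-\mu\ \leq\ q-1\ \leq\ \frac{m(m+1)}2\,d .
\]
\end{theorem}

\begin{proof}
The upper bound says that $\chi(\omega_X^{m+1})\geq0$, which holds because
$H^1(X,\omega_X^{m+1})=0$.

For the lower bound, put $F=k(X)$ and regard $\omega_X^m=\OO_X(mK_X)$ as a
subsheaf of $F$. Choose generators $e_i\in F$ for it on an affine cover $(U_i)$,
and a \v Cech cocycle $(g_{ij})$ that is not a coboundary. As
$H^1(X,\omega_X^{pm})=0$, we have $g_{ij}^p=h_i-h_j$ with
$h_i\in e_i^p\OO_X(U_i)$. In an algebraic closure of $F$, set
$u_i=h_i^{1/p}/e_i$. Then
\begin{equation}\label{glue}
u_i^p\in\OO_X(U_i),\qquad e_iu_i-e_ju_j=g_{ij}.
\end{equation}
The field $L=F(u_i)$ is thus independent of $i$. If $L$ were equal to $F$,
normality would give $u_i\in\OO_X(U_i)$, and $(g_{ij})$ would be a coboundary. So
$[L:F]=p$.

By \eqref{glue}, $u_i-(e_j/e_i)u_j$ is a regular function on $U_i\cap U_j$. Hence
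the sheaves $\OO_{U_i}[u_i]=\bigoplus_{r<p}\OO_{U_i}u_i^r$ glue to a sheaf of
rings $\sB\subset L$, and their filtrations by degree in $u_i$ glue as well. The
rule $u_i^r\mapsto e_i^{-r}$ identifies the $r$th graded piece with
$\omega_X^{-mr}$. Lemma \ref{RR} gives $H^2(X,\sB)=0$, so by \eqref{sum}
\begin{equation}\label{count}
p\,(1-q+c_md)=\chi(\sB)\leq h^0(X,\sB).
\end{equation}

It remains to show that $h^0(X,\sB)\leq p\mu$. The ring $k'=H^0(X,\sB)\subset L$
is a finite field extension of $k$. It is purely inseparable, because $p$th
powers of sections of $\sB$ lie in $\OO_X$. So $F\otimes_kk'$ is a local Artinian
ring with residue field $Fk'\subseteq L$, and
\[
[k':k]=\dim_F(F\otimes_kk')=[Fk':F]\cdot\length(F\otimes_kk')\leq p\mu .
\]
The last step uses that length cannot drop under the faithfully flat extension
$F\otimes_kk'\subseteq F\otimes_k\bar k$.
\end{proof}

\begin{corollary}\label{part2}
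A normal del Pezzo surface with $q>0$ satisfies \eqref{corrected}, and $p\leq3$.
\end{corollary}

\begin{proof}
The lower bound and $c_m\geq c_1$ give \eqref{corrected}. If $p\geq5$, the
numbers $0,m,\dots,(p-1)m$ have mean at least $2m$, so convexity gives
$c_m\geq m(2m+1)\geq\frac12m(m+1)+2$. The two bounds then force $\mu\geq2d$,
contrary to Lemma \ref{RR}.
\end{proof}

\begin{remark}
By \eqref{count}, the original inequality \eqref{original} holds whenever
$[k':k]\leq p$, which is what \cite[Lemma 1.1.3]{Mad} was meant to ensure. If
$[k':k]>p$, choose a subextension $k''/k$ of degree $p^2$. The local Artinian
ring $F\otimes_kk''$ cannot embed in $L$, so it is not reduced. Thus
\eqref{original} holds as soon as $X$ stays reduced over every purely inseparable
extension of $k$ of degree $p^2$.
\end{remark}

\section{Quotients by graded derivations}\label{quotients}

We turn to the construction. Let $E$ be a field of characteristic $p\in\{2,3\}$.
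If $p=2$, let $Z\subset\PP^3_E$ be a regular quadric surface; this is the only
case needed for part (1). If $p=3$, let $Z=\PP^2_E$. Write $R$ for the
homogeneous coordinate ring and $x_i$ for the coordinates. In both cases $Z$ is
integral and
\[
\omega_Z\cong\OO_Z(-p),\qquad H^0(Z,\OO_Z(n))=R_n,\qquad
H^1(Z,\OO_Z)=H^2(Z,\OO_Z)=0.
\]
Let $D$ be a derivation of $R$ that raises degrees by one. It need not be
$E$-linear. By the quotient rule it defines maps
$D\colon\OO_Z(n)\to\OO_Z(n+1)$.

\begin{proposition}\label{quotient}
Assume that the subfield $k=\ker(D|_E)$ has finite index in $E$, and that
\begin{itemize}
\item[(a)] $D^p=0$ and $Dx_i=x_i^2$ for all $i$;
\item[(b)] near each point, $\OO_Z(1)$ has a generator $s$ with $Ds=0$.
\end{itemize}
Then $X=\Proj(\ker D)$ is a regular del Pezzo surface with $H^0(X,\OO_X)=k$ and
\[
d=\frac{[E:k]\deg Z}{p},\qquad q=1+\frac{d(p^2-1)}6-\frac{[E:k]}p,
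\]
where $\deg Z$ is $2$ for the quadric and $1$ for the plane.
\end{proposition}

\subsection{The quotient map}
The graded ring $A=\ker D$ contains $k$ and all $p$th powers. Since $R$ is a
finite module over the subring of $A$ generated by $k$ and the $x_i^p$, so is
$A$. Hence $X$ is an integral projective surface over $k$, and $A\subset R$
induces a finite homeomorphism $f\colon Z\to X$. As $D$ is $A$-linear and
localization is exact,
\begin{equation}\label{kernel}
\OO_X(n)=\ker\bigl(D\colon f_*\OO_Z(n)\to f_*\OO_Z(n+1)\bigr).
\end{equation}
In particular $H^0(X,\OO_X)=\ker(D\colon R_0\to R_1)=k$.

\begin{lemma}\label{filtration}
The sheaf $H=\OO_X(1)$ is an ample line bundle with $f^*H\cong\OO_Z(1)$. The
sheaf $f_*\OO_Z$ has a filtration with graded pieces $\OO_X,H,\dots,H^{p-1}$.
\end{lemma}

\begin{proof}
For $s$ as in (b) and a local function $g$ on $Z$, we have $D(gs^n)=D(g)s^n$. By
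\eqref{kernel}, $\OO_X(n)$ is locally free with generator $s^n$. So $H$ is
invertible, $f^*H\cong\OO_Z(1)$, and $H^n=\OO_X(n)$, which is very ample for
suitable $n>0$.

Let $\sV_r$ be the kernel of $D^{r+1}$ on $f_*\OO_Z$, so that $\sV_{-1}=0$ and
$\sV_{p-1}=f_*\OO_Z$. For $0\leq r<p$, the $\OO_X$-linear map
$D^r\colon\sV_r\to H^r$ has kernel $\sV_{r-1}$. It is also surjective. Indeed,
where $x_i\neq0$ the element $t=-1/x_i$ satisfies $Dt=1$, so a local section $h$
of $H^r$ is the image of $ht^r/r!$.
\end{proof}

\subsection{The invariants of the quotient}

\begin{proof}[Proof of Proposition \ref{quotient}]
By Lemma \ref{filtration}, $\sV=f_*\OO_Z$ is locally free of rank $p$, with
$(\det\sV)^{2}\cong H^{p(p-1)}$. So $f$ is flat, and $X$ is regular by (F2). By
(F3) and the projection formula,
\[
\sV\otimes H^{-p}\cong f_*\omega_Z\cong\sV^\vee\otimes\omega_X .
\]
Taking determinants gives $\omega_X^p\cong H^{p(p-1)-p^2}=H^{-p}$. Therefore $X$
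is a del Pezzo surface, and $pd=(f^*H\cdot f^*H)=[E:k]\deg Z$.

The polynomials $\chi(H^n)$ and $\chi(\omega_X^{-n})$ agree when $p$ divides $n$,
hence for all $n$. Lemma \ref{filtration} and \eqref{sum} now give
$[E:k]=\chi(\sV)=p(1-q+c_1d)$, which is the formula for $q$.
\end{proof}

\section{The construction of the examples}\label{examples}

It remains to exhibit derivations satisfying (a) and (b). One formula gives all
three of the surfaces in characteristic $2$.

\subsection{The quadric and its derivations}
Let $\F$ be a field of characteristic $2$ and let $e\in\{0,1,2\}$. With
indeterminates $a_i$ and $b_j$, put
\[
E=\F(a_1,a_2,a_3,b_1,\dots,b_e),\qquad Q=x_0^2+a_1x_1^2+a_2x_2^2+a_3x_3^2,
\]
and let $Z=(Q=0)\subset\PP^3_E$. The charts $x_i\neq0$ with $i=1,2,3$ cover $Z$.
On the $i$th chart the equation $Q=0$ can be solved for $a_i$, so the coordinate
ring is a localization of a polynomial ring over $\F$. Hence $Z$ is regular.

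The derivation
\[
D=\sum_{i=0}^3x_i^2\,\frac{\partial}{\partial x_i}
 +\sum_{j=1}^e x_jb_j\,\frac{\partial}{\partial b_j}
\]
kills $Q$, so it acts on $R=E[x_0,\dots,x_3]/(Q)$. The $x_j$ are linearly
independent in $R_1$, so an element of $E$ is killed by $D$ exactly when it is
killed by every $\partial/\partial b_j$. Thus
\[
k=\F(a_1,a_2,a_3,b_1^2,\dots,b_e^2),\qquad[E:k]=2^e .
\]

Condition (a) holds because $D^2$ is a derivation that kills $\F$ and the $a_i$,
while $D^2x_i=2x_i^3=0$ and $D^2b_j=2x_j^2b_j=0$.

For (b), consider
\[
s_{ij}=\frac{D(x_ix_j)}{x_i^2}=\frac{x_j(x_i+x_j)}{x_i}.
\]
Since $D$ kills both $D(x_ix_j)$ and $x_i^2$, it kills $s_{ij}$. This section
generates $\OO_Z(1)$ wherever $x_i$ and $x_j$ are nonzero and distinct. A point
of $\PP^3_E$ with no such pair of coordinates can be scaled to have all
coordinates in $\{0,1\}$. It does not lie on $Z$, because no nonempty subsum of
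$1+a_1+a_2+a_3$ is zero.

\subsection{Examples of degrees one, two and four}
Proposition \ref{quotient} gives $d=2^e$ and $q=1+2^{e-1}-2^{e-1}=1$. We have
proved:

\begin{theorem}\label{char2}
For $e=0,1,2$, the surface $X_{2^e}=\Proj(\ker D)$ is a regular del Pezzo surface
over $k$ of degree $2^e$ and irregularity $1$.
\end{theorem}

For $e=0$, setting $a_i=\alpha_{i-1}$ gives $k=\F(\alpha_0,\alpha_1,\alpha_2)$.
For $e=1$, setting $a_i=\alpha_i/\alpha_0$ and $b_1=\alpha_0$ gives
$E=\F(\alpha_0,\dots,\alpha_3)$ and
\[
k=\F(\alpha_1/\alpha_0,\ \alpha_2/\alpha_0,\ \alpha_3/\alpha_0,\ \alpha_0^2)
 =\F(\alpha_i\alpha_j:0\leq i,j\leq3).
\]
These are the ground fields required in part (1) of the Main Theorem.

For $X_4$, the inequality \eqref{original} would read $1\geq2$. One also sees
here how \cite[Lemma 1.1.3]{Mad} fails: the map $Z\to X_4$ has degree $2$, yet it
extends the field of global functions by degree $4$.

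\subsection{Geometric multiplicities}\label{reducedness}
The next statement completes the proof of part (1).

\begin{proposition}
The surface $X=X_{2^e}$ has $\mu=2^e$. In particular, $X_1$ is geometrically
integral and $X_2$ is geometrically non-reduced.
\end{proposition}

\begin{proof}
Lemma \ref{RR} gives $\mu\leq2^e$. Let $E(Z)$ be the function field of $Z$. The
ring $M=E(Z)\otimes_k\bar k$ is free of rank two over $k(X)\otimes_k\bar k$, so
its length is at most $2\mu$. On the other hand, a composition series of
$E\otimes_k\bar k$ induces a filtration of $M=E(Z)\otimes_E(E\otimes_k\bar k)$ by
ideals, with $2^e$ graded pieces isomorphic to $E(Z)\otimes_E\bar k$. Each piece
has length two, since $Q$ is the square of a linear form over $\bar k$. Hence
$2^{e+1}\leq2\mu$.
\end{proof}

\subsection{An example in characteristic three}
Let $E=\F_3(b_0,b_1,b_2)$, let $Z=\PP^2_E$, and put
\[
D=\sum_{i=0}^2\Bigl(x_i^2\,\frac{\partial}{\partial x_i}
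 +x_ib_i\,\frac{\partial}{\partial b_i}\Bigr).
\]
As before, $k=\F_3(b_0^3,b_1^3,b_2^3)$, so $[E:k]=27$. Condition (a) holds
because $D^3$ is a derivation with $D^3x_i=6x_i^4=0$ and $D^3b_i=6x_i^3b_i=0$.
Condition (b) holds with $s=x_i/b_i$ on the chart $x_i\neq0$.

Proposition \ref{quotient} gives a regular del Pezzo surface with $d=9$ and
$q=1+12-9=4$, whereas \eqref{original} would require $q\geq12$. Corollary
\ref{part2} gives $4\geq13-\mu$, and Lemma \ref{RR} gives $\mu\leq9$. So $\mu=9$
and \eqref{corrected} is an equality. Together with $X_4$, this proves part (3)
of the Main Theorem.

\section{A further question}

\begin{question}
For $p=2$ and $p=3$, what is the least value of $[k:k^p]$ for which a normal del
Pezzo surface over $k$ with $q>0$ violates \eqref{original}?
\end{question}

Taking $\F$ perfect in \S\ref{examples} shows that it is at most $2^5$ for $p=2$,
and the last example shows that it is at most $3^3$ for $p=3$. We have not tried
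to make these fields as small as possible.

\end{document}
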